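\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\du}{\mathrm{du}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\title{Nearly optimal preconditioners with the zero fill-in Cholesky pattern for the discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Incomplete Cholesky factorization without fill-in is a standard preconditioner for the five-point and seven-point Laplacian. Its modified version, which goes back to [T.~Dupont, R.~P.~Kendall, H.~H.~Rachford, SIAM J. Numer. Anal. 5 (1968)], reduces the condition number from $\mathcal O(h^{-2})$ to $\mathcal O(h^{-1})$. This paper addresses the question whether any other factor with the same sparsity pattern gives a better order. We construct such a factor, in the natural ordering, for which the condition number is bounded by a power of $|\log h|$. We further show that a bounded condition number is impossible: for every real square factor with a stencil of fixed size, the condition number is at least $c|\log h|/\log|\log h|$. Both results are proved in every dimension $d\ge2$.
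\end{abstract}

\section{Introduction}
Let $\Omega$ be a nonempty subset of the grid $\{1,\dots,n\}^d$, $d\ge2$, and put $h=1/(n+1)$. Functions on $\Omega$ are extended by zero to $\Z^d$. The finite difference Laplacian with Dirichlet boundary conditions is the matrix $A$ defined by
\begin{equation}
u^TAu=\|\nabla u\|^2:=\sum_{x\in\Z^d}\sum_{a=1}^d|u(x)-u(x-e_a)|^2 .
\end{equation}
We are interested in preconditioners $LL^T$ in which $L$ is real, invertible, and has the sparsity pattern of the lower triangle of $A$ in the natural (lexicographic) ordering:
\begin{equation}\label{pattern}
L(x,z)=0\quad\text{unless}\quad z\in\{x,\,x-e_1,\dots,x-e_d\}.
\end{equation}
For the cube $\Omega=\{1,\dots,n\}^d$, let $\kappa_*(n)$ be the infimum of the spectral condition number $\kappa(L^{-1}AL^{-T})$ over all such $L$.

The incomplete Cholesky factor of Meijerink and van der Vorst \cite{MV} has the pattern \eqref{pattern} and gives a condition number of order $h^{-2}$. The modified factorizations of Dupont, Kendall and Rachford \cite{DKR} and Gustafsson \cite{Gus} give $\kappa_*(n)=\mathcal O(h^{-1})$, cf.\ the survey \cite{Benzi}. Greenbaum and Rodrigue \cite{GR} studied the problem of finding the best preconditioner with a given sparsity pattern by numerical optimization on small grids. More recently, factors with a prescribed pattern have been optimized or learned in \cite{HOS,TMO}. As far as we know, no improvement of the order $h^{-1}$ has been proved for the pattern \eqref{pattern}, and it has not been shown that $\kappa_*(n)$ is unbounded.

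Better bounds are available if the factor may couple distant grid points. In two dimensions, repeated red-black orderings give $\mathcal O(h^{-0.31})$ \cite{NO}, and the hierarchical basis gives $\mathcal O(|\log h|^2)$ \cite{Ys}. With a suitable ordering and a nonlocal pattern, a factor with a linear number of entries gives a bounded condition number \cite{LPS}.

In this paper we show that neither reordering nor long-range entries are needed for a polylogarithmic bound. We prove that, for large $n$,
\begin{equation}\label{main}
c\,\frac{\log n}{\log\log n}\ \le\ \kappa_*(n)\ \le\ C\,(\log n)^{56d+6},
\end{equation}
with positive constants that depend only on $d$. The upper bound is the main result of this paper. The factor is an explicit $M$-matrix, and the bound extends to arbitrary planar grid domains with a slightly larger exponent. The lower bound holds for every ordering and every stencil of fixed size. The upper bound is an asymptotic statement. Its constants are very large, and we do not claim an advantage on grids of practical size.

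As in the modified factorizations, our matrix $L^T$ annihilates constants up to a small diagonal perturbation. Apart from this perturbation, it is the identity minus the transition matrix of a directed random walk. With constant weights such a walk spreads over about $\sqrt t$ sites in $t$ steps. We choose the weights on a hierarchy of moving Cantor-type sets so that both the walk and its dual spread over $t$ sites, up to logarithmic factors and on average in time. The duality of lattice walks that we use is classical \cite{Arr,SSS}, as is the preservation of unimodality \cite{Kar}.

The paper is organized as follows. In section~\ref{sec2} we construct the weights and a first order difference operator $\cL$. In section~\ref{sec3} we derive decay estimates for the two walks and prove Theorem~\ref{stab}, which states that $\cL u$ controls the full gradient of $u$. The preconditioner is introduced and analyzed in section~\ref{sec4}. The lower bound is proved in section~\ref{sec5}.

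\section{The difference operator}\label{sec2}
We first define an evolution in one space variable and then take tensor products. Throughout, $\|\cdot\|$ is the Euclidean norm or the corresponding operator norm, and $\lesssim$ denotes an inequality with a constant that depends only on $d$.

\subsection{Two walks}
For $t\in\Z$ let $\Gamma_t=\Z+t/2$ be the set of \emph{sites} at time $t$. The \emph{edges} at time $t$ are identified with their midpoints, which form the set $\Gamma_{t+1}$. We write $\Delta u(e)=u(e+\frac12)-u(e-\frac12)$. Given weights $p(x,t)\in[0,1]$, $x\in\Gamma_t$, define
\begin{align*}
(P_tu)(x)&=p(x,t)\,u(x-\tfrac12)+(1-p(x,t))\,u(x+\tfrac12),&&x\in\Gamma_t,\\
(Q_tg)(e)&=p(e-\tfrac12,t)\,g(e-\tfrac12)+(1-p(e+\tfrac12,t))\,g(e+\tfrac12),&&e\in\Gamma_{t+1}.
\end{align*}
A direct calculation gives $\Delta P_t=Q_t\Delta$. With $P_{t,s}=P_t\cdots P_{s+1}$ and $Q_{t,s}=Q_t\cdots Q_{s+1}$ we thus have
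\begin{equation}\label{comm}
\Delta P_{t,s}=Q_{t,s}\Delta,\qquad t\ge s.
\end{equation}
The \emph{primal walk} runs backward in time. From the site $x$ at time $t$ it moves left with probability $p(x,t)$, and otherwise right. The \emph{dual walk} runs forward in time. From the edge $x$ at time $t-1$ it moves right with probability $p(x,t)$, and otherwise left. The rows of $P_{t,s}$ and the columns of $Q_{t,s}$ are the distributions of these walks.

\subsection{A hierarchy of moving intervals}
We fix the parameters
\[
\ell=\lceil\log_2n\rceil+8,\quad \eps=\frac1{8\ell},\quad R=8d\ell^2,\quad M=64R^2,\quad T=dn+1.
\]
Let $J\ge2$ be the smallest integer with $R^J>T$, and let $G=\lceil J/2\rceil+3$. Then $J,G\le\ell$. For $t\in\Z$, the digits $t_0,\dots,t_{J-1}\in\{0,\dots,R-1\}$ are defined by $t\equiv\sum_it_iR^i\pmod{R^J}$.

There are two \emph{types}, primal ($\pr$) and dual ($\du$). We fix distinct integers $c_\pr,c_\du\in[R/4,3R/4)$. For a type $X$ and $2\le j\le J$ put
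\[
Z_j^X=\{t\in\Z:\ t_0=\dots=t_{j-1}=c_X\},\qquad \rho_j=\tfrac1{16}\eps R^{j-2}.
\]
The set $Z_j^X$ is an arithmetic progression with difference $R^j$, and $Z_{j+1}^X\subset Z_j^X$. The use of different digits is a variant of the one-third trick for shifted grids. For $t\in\Z$ we have
\begin{equation}\label{digits}
\dist(t,Z_j^X)\le\tfrac18R^{j-2}\quad\Longrightarrow\quad t_{j-2}=t_{j-1}=c_X .
\end{equation}
For $j=2$ this is clear. For $j\ge3$ it holds because the elements of $Z_j^X$ have residues modulo $R^{j-2}$ between $\frac14R^{j-2}$ and $\frac34R^{j-2}$.

A \emph{block} has a type, a center $c(t)$ and a width $w(t)\ge0$, $t\in\Z$. At time $t$ it is identified with the closed interval with this center and width. It is \emph{wide} at time $t$ if $w(t)\ge M-1$, and \emph{thin} otherwise. The blocks of generation $0$, called \emph{roots}, have the constant width $(M-1)^G$ and the constant centers $i\big((M-1)^G+\frac12\big)$, $i\in\Z$. They are primal for even $i$ and dual for odd $i$.

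Consider a block of generation less than $G$ and of type $X$, and let $X'$ be the other type. Put
\[
\rho(t)=\max\{w(t)-M+1,0\}/M .
\]
For $Y\in\{\pr,\du\}$, a time $t$ is called \emph{$Y$-active} for this block if $t\in Z_j^Y$ and $\rho(t)\le\rho_j$ for some $j\in\{2,\dots,J\}$. Let $\delta_Y(t)$ be $\eps$ times the distance from $t$ to the set of $Y$-active times, with $\delta_Y=\infty$ if there are none. Define
\begin{equation}\label{widths}
w_X=\min\big\{\delta_X,\ \rho-\min\{\eps\rho,\delta_{X'}\}\big\},\qquad w_{X'}=\frac M{M-1}(\rho-w_X).
\end{equation}
The block has $M$ children of type $X$, with width $w_X$ and centers
\[
c+\Big(\frac i{M-1}-\frac12\Big)(w-w_X),\qquad i=0,\dots,M-1 .
\]
It also has $M-1$ children of type $X'$, with width $w_{X'}$, centered midway between consecutive children of type $X$.

All children are contained in their parent, and the two outermost ones contain its endpoints. If the parent is wide, its children alternate in type and consecutive ones have distance exactly $\frac12$. If the parent is thin, all its children are points, and those of type $X$ have a spacing less than $1$. For a root we have $\rho\ge\frac12R^{J+4}>\rho_J$. Hence it has no active times, and its children have constant widths of at least $\eps\rho\ge M$.

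\begin{lemma}\label{geom}
The blocks have the following properties.
\begin{itemize}
\item[(a)] Each function $\rho$ has Lipschitz constant at most $\eps/(32R^2)$. In particular, it changes by at most $\rho_j/2$ in $R^j$ time steps. Each center has Lipschitz constant at most $\frac14$. The blocks of generation $G$ are points at all times.
\item[(b)] A child of type $Y$ has width at least $\eps\min\{\rho,\delta_Y\}$. If $Y$ is the type of the parent, the width is at least $(1-\eps)\min\{\rho,\delta_Y\}$.
\item[(c)] At a $Y$-active time of a block, its children of type $Y$ are points.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $w$ has Lipschitz constant $2\eps$, which is true for roots. Then $\rho$ has Lipschitz constant $2\eps/M=\eps/(32R^2)$. By \eqref{widths}, $w_X$ and $w_{X'}$ have Lipschitz constants $\eps+2\eps/M$ and $\eps(M+4)/(M-1)$, and both are at most $2\eps$. Each generation adds at most $2\eps$ to the Lipschitz constant of the centers, and $2\eps G\le\frac14$. Since $w_X,w_{X'}\le w/(M-1)$, we have $\rho=0$ in generation $G-1$. This proves (a).

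Part (b) follows from \eqref{widths} and $w_{X'}\ge\rho-w_X\ge\min\{\eps\rho,\delta_{X'}\}$.

Part (c) is clear for $Y=X$. Let $t$ be $X'$-active with index $i$, let $t'$ be any $X$-active time, with index $j$, and put $k=\min\{i,j\}$. Then $t\in Z_k^{X'}$ and $t'\in Z_k^X$, so \eqref{digits} gives $\eps|t-t'|>2\rho_k$. At one of the two times we have $\rho\le\rho_k$. Therefore
\[
\rho(t)\le\rho_k+\tfrac12\eps|t-t'|<\eps|t-t'| .
\]
It follows that $\delta_X(t)\ge\rho(t)$. Together with $\delta_{X'}(t)=0$ this gives $w_X(t)=\rho(t)$ and $w_{X'}(t)=0$.
\end{proof}

\subsection{The weights}
The blocks of generation $G$ are called \emph{trajectories} and are identified with their centers. A trajectory \emph{belongs to} a block $B$ if it equals $B$ or descends from $B$ through blocks that all have the type of $B$. The endpoints of $B$ are among its trajectories. A \emph{head} is a root, or a block whose type differs from that of its parent. Each trajectory belongs to exactly one head. A block is \emph{alive} at time $t$ if all its proper ancestors are wide at time $t$.

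\begin{lemma}\label{sep}
Let $B$ be alive at time $t$, and let $\xi$ belong to $B$. Let $\eta$ be a trajectory that does not belong to $B$ and whose head is alive at time $t$. Then $|\xi(t)-\eta(t)|\ge\frac12$. If $\xi$ and $\eta$ have the same type, then $|\xi(t)-\eta(t)|\ge1$. The sign of $\xi(t)-\eta(t)$ is the same at all times at which these assumptions hold.
\end{lemma}
\begin{proof}
If $\xi$ and $\eta$ have a common ancestor, the last one is a proper ancestor of $B$ or of the head of $\eta$, and so it is wide. Thus $\xi$ and $\eta$ lie in different blocks $B_1,B_2$ which are roots or children of one wide block. These have a fixed order and a distance of at least $\frac12$. If they have the same type, their distance is at least $1$.

Suppose that $B_1,B_2$ have different types, but $\xi,\eta$ have the same type. Then the head of one of the two trajectories is a proper descendant of $B_1$ or $B_2$. This head is alive, so its distance from the endpoints of its parent is at least $\frac12$. This gives the additional distance $\frac12$.
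\end{proof}

For a real number $\xi$, let $[\xi]_t$ be the point $x\in\Gamma_t$ with $x-\frac12\le\xi<x+\frac12$. Note that
\begin{equation}\label{round}
[\xi\pm\tfrac12]_{t+1}=[\xi]_t\pm\tfrac12 .
\end{equation}
At time $t$, a primal trajectory $\xi$ \emph{occupies} the site $[\xi(t)]_t$, and a dual trajectory $\eta$ occupies the edge $[\eta(t)]_{t+1}$. By Lemma~\ref{geom}(a), the occupied point changes by less than $\frac32$ in one time step, hence by exactly $\pm\frac12$.

To define $p(x,t)$, we consider only heads that are alive at both times $t-1$ and $t$.
\begin{itemize}
\item If trajectories of a primal head occupy the site $x$ at time $t$, then $p(x,t)$ is the fraction of them that occupy $x-\frac12$ at time $t-1$.
\item If trajectories of a dual head occupy the edge $x$ at time $t-1$, then $p(x,t)$ is the fraction of them that occupy $x+\frac12$ at time $t$.
\item In all other cases $p(x,t)=\frac12$.
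\end{itemize}
For a block $B$, let $\mu_{B,t}(x)$ be the fraction of its trajectories that occupy $x$ at time $t$. The \emph{hull} of $B$ is the set of sites, or edges if $B$ is dual, between and including the two that are occupied by its endpoints.

\begin{lemma}\label{inv}
The weights are well defined. If a primal block $B$ is alive at all times in $[s,t]$, then
\begin{equation}\label{invar}
\sum_y\mu_{B,t}(y)P_{t,s}(y,x)=\mu_{B,s}(x),
\end{equation}
and a primal walk that is in the hull of $B$ at time $t$ remains in it until time $s$. The same holds for dual blocks and the dual walk, with time reversed.
\end{lemma}
\begin{proof}
By Lemma~\ref{sep}, at most one head of each type occurs in the definition of $p(x,t)$. Suppose that both types occur, with trajectories $\xi$ (primal) and $\eta$ (dual). Then either $\eta\ge\xi+\frac12$ at both times, or $\eta\le\xi-\frac12$ at both times. In the first case, \eqref{round} shows that $\xi$ occupies $x-\frac12$ at time $t-1$ and $\eta$ occupies $x+\frac12$ at time $t$. In the second case both signs are reversed. The move of either trajectory determines the case, so all pairs $(\xi,\eta)$ at $(x,t)$ are in the same case. Hence both rules give $1$, or both give $0$.

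For the remaining statements it suffices to consider one time step. By Lemma~\ref{sep}, a site occupied by a trajectory of $B$ is not occupied by a trajectory of the same head that does not belong to $B$. The weight at this site is therefore the fraction of the trajectories of $B$ at this site that move left. This gives \eqref{invar}. The two end sites of the hull are occupied by trajectories of $B$, so from these the walk follows such a trajectory. From any other site of the hull, both moves end in the hull, because its ends move by $\pm\frac12$.
\end{proof}

\subsection{The operator in $d$ dimensions}
Put $m=d-1$. For each $a\in\{1,\dots,m\}$ we carry out the construction with its own pair $C_a=\{c_\pr,c_\du\}$, where the $m$ pairs are disjoint. The resulting weights are denoted by $p_a$. For $x\in\Z^d$ write
\[
t(x):=x_1+\dots+x_d=m(k-1)+a,\qquad k\in\Z,\quad 1\le a\le m,
\]
and define, with $\pi(x)=p_a(x_a-k/2,k)$,
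\begin{equation}\label{defL}
(\cP u)(x)=\pi(x)\,u(x-e_a)+(1-\pi(x))\,u(x-e_d),\qquad \cL=I-\cP .
\end{equation}
The value $(\cL u)(x)$ is a convex combination of two backward differences at $x$. Hence
\begin{equation}\label{upper}
\|\cL u\|\le\|\nabla u\|.
\end{equation}

\section{Stability of the difference operator}\label{sec3}
In this section we prove a converse of \eqref{upper}. The walks are concentrated near active times, and we measure this effect by a function of time alone. For a set $C$ of digits and $0\le j\le J$ let
\[
\Psi_j^C(t)=R^{\,\#\{i\,:\ 0\le i\le j-2,\ t_i=t_{i+1}\in C\}} .
\]
This function has period $R^j$. We write $\Psi_j$ if $C=C_1\cup\dots\cup C_m$, so that $\Psi_j=\prod_a\Psi_j^{C_a}$.

\begin{lemma}\label{mean}
The mean of $\Psi_j$ over a period is at most $2$.
\end{lemma}
\begin{proof}
Let $\gamma^2=|C|/R$, so that $\gamma\le1/(2\ell)$. For $j\ge1$, let $\alpha_j$ be the mean of $\Psi_j$, and let $\beta_j$ be the contribution to this mean of the times with $t_{j-1}\in C$. Then $\alpha_1=1$ and $\beta_1=\gamma^2$. If $t_{j-1}\in C$, the next digit repeats it with probability $1/R$, and the value is then multiplied by $R$. Thus
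\[
\alpha_{j+1}\le\alpha_j+\beta_j,\qquad\beta_{j+1}\le\gamma^2\alpha_j+\beta_j .
\]
It follows that $\gamma\alpha_{j+1}+\beta_{j+1}\le(1+\gamma)(\gamma\alpha_j+\beta_j)$, and so $\alpha_j\le(1+\gamma)^j\le e^{1/2}$.
\end{proof}

We return to a single space variable and write $\psi_j=\Psi_j^{\{c_\pr,c_\du\}}$. Fix a time $s$. We introduce the set of scales that may be compressed at this time, and a size function that ignores these scales:
\[
E=\bigcup_{X}\bigcup_{j=2}^J\big(\eps\dist(s,Z_j^X),\,2\rho_j\big],\qquad
\omega(w)=\exp\int_{(1,w]\setminus E}\frac{d\tau}\tau,\quad w\ge0 .
\]
Intervals with reversed endpoints are empty. The function $\omega$ is nondecreasing, and
\begin{equation}\label{omega}
1\le\omega(w)\le\max\{1,w\},\qquad\omega(\theta w)\ge\theta\,\omega(w)\quad\text{for }0<\theta\le1 .
\end{equation}

\begin{lemma}\label{mass}
Let $B$ be a block, and evaluate all widths at time $s$. If $w'$ is the width of a child of $B$, then
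\begin{equation}\label{child}
\omega(w')\ge\eps\,\omega(\rho),\qquad\omega(\rho)\ge\frac{\omega(w)}{2M}.
\end{equation}
Furthermore,
\begin{equation}\label{site}
\max_x\mu_{B,s}(x)\le\frac{2M}{\eps\,\omega(w)},\qquad\text{and}\qquad\omega(\rho_j)\ge\frac{\rho_j}{\psi_j(s)}\quad\text{for }2\le j\le J.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\delta_Y(s)<\rho(s)$, and let a nearest $Y$-active time have index $j$. Lemma~\ref{geom}(a) gives $\rho(s)\le\rho_j+\frac12\delta_Y(s)$, so $\rho(s)<2\rho_j$. Since $\delta_Y(s)\ge\eps\dist(s,Z_j^Y)$, we obtain $(\delta_Y(s),\rho(s)]\subset E$. Therefore in all cases
\[
\omega(\min\{\rho,\delta_Y\})=\omega(\rho).
\]
By Lemma~\ref{geom}(b) and \eqref{omega} we get $\omega(w')\ge\eps\omega(\rho)$, and $\omega(w')\ge(1-\eps)\omega(\rho)$ if the child has the type of $B$. The second inequality in \eqref{child} follows from $\rho\ge w/(2M)$ if $w\ge2M$, and from $\omega(w)\le2M$ otherwise.

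Let $w_0=w,w_1,\dots$ be the widths of the successive descendants of $B$ obtained by always taking children of the same type. Let $k$ be the first index with $w_k<M/\eps$. For $i<k$ we have $(w_i-M+1)/M\ge(1-\eps)w_i/M$, and hence $\omega(w_{i+1})\ge(1-\eps)^2\omega(w_i)/M$. Since $(1-\eps)^{2G}\ge\frac34$, this gives $\omega(w)\le2M^{k+1}/\eps$. The $M^k$ descendants of width $w_k$ have mutual distances of at least $1$, and each carries the fraction $M^{-k}$ of the trajectories. Thus $\mu_{B,s}\le M^{-k}$, which is the first part of \eqref{site}.

Finally, $(1,\rho_j]$ is covered by the intervals $(2\rho_{k-1},2\rho_k]$, $3\le k\le j$, each of logarithmic length $\log R$. If such an interval meets $E$, then $\eps\dist(s,Z_i^X)<2\rho_k$ for some $X$ and some $i\ge k$. Since $Z_i^X\subset Z_k^X$, \eqref{digits} yields $s_{k-2}=s_{k-1}=c_X$. This proves the second part.
\end{proof}

The next theorem contains the essential property of the weights. Put $\Lambda=2^{11}M^3R^5\eps^{-4}$, and note that $\Lambda\lesssim\ell^{26}$.

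\begin{theorem}\label{decay}
Let $0\le j\le J$ and $t-s\ge R^j$, or let $j=0$ and $t=s$. Then all entries of $P_{t,s}$ and $Q_{t,s}$ satisfy
\[
P_{t,s}(y,x)\le\Lambda\,\psi_j(s)R^{-j},\qquad Q_{t,s}(e,e')\le\Lambda\,\psi_j(t)R^{-j}.
\]
\end{theorem}
\begin{proof}
For $j\le1$ this is trivial, so let $j\ge2$. By \eqref{site}, the first estimate follows from
\begin{equation}\label{goal}
P_{t,s}(y,x)\le\frac{128M^3R^3}{\eps^3\,\omega(\rho_j)} .
\end{equation}
Let $\sigma=\dist(s,Z_j^\du)$. Since $(\eps\sigma,2\rho_j]\subset E$, we have $\omega(\rho_j)\le\omega(\eps\sigma)$. If $\sigma\le M/\eps^2$ or $\rho_j\le2M/\eps$, then $\omega(\rho_j)\le2M/\eps$ and \eqref{goal} is trivial. We therefore assume that
\[
\sigma>M/\eps^2\quad\text{and}\quad\rho_j>2M/\eps .
\]
Define $i$ by $R^i\le\sigma<R^{i+1}$. Then $2\le i<j$. Let $t^\du$ be the first element of $Z_j^\du$ after $s$, and choose $t^\pr\in Z_i^\pr\cap[s,s+R^i)$. We have
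\[
s\le t^\pr<s+\sigma\le t^\du<s+R^j\le t .
\]

Call a block \emph{terminal} if it is alive at all times in $I=[s,t^\du]$ and thin at some time in $I$. The terminal blocks are obtained from the roots by repeatedly replacing each block that is wide throughout $I$ by its children. At each time in $I$ they therefore alternate in type along the line, with distance exactly $\frac12$ between consecutive ones. Roots and their children are always wide, so each terminal block has a grandparent. The proof of \eqref{goal} has three steps.

\underline{Step 1.} \emph{Every terminal dual block is a point at time $t^\du$.}

Let $\rho$ and $\delta_\du$ refer to its parent. By Lemma~\ref{geom}(c), it suffices to show that $t^\du$ is $\du$-active for the parent. By Lemma~\ref{geom}(b), there is a $t'\in I$ with $\rho(t')<M/\eps$ or $\delta_\du(t')<M/\eps$.

In the first case $\rho(t')<\rho_j/2$, so $\rho(t^\du)\le\rho_j$ by Lemma~\ref{geom}(a). In the second case there is a $\du$-active time $t''$ with $|t''-t'|<\sigma$. Then $s-\sigma<t''<t^\du+\sigma$, and hence $|t''-t^\du|<R^j$. If $t''=t^\du$, we are done. Otherwise $t''\notin Z_j^\du$, so $t''$ is active with an index smaller than $j$. Then $\rho(t'')\le\rho_{j-1}\le\rho_j/2$, and again $\rho(t^\du)\le\rho_j$.

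\underline{Step 2.} \emph{Every terminal primal block $B$ satisfies}
\begin{equation}\label{step2}
\max_x\mu_{B,s}(x)\le\frac{128M^2R^3}{\eps^3\,\omega(\rho_j)} .
\end{equation}

Let $\rho$ now refer to the grandparent of $B$. The parent of $B$ is wide throughout $I$. If the parent is primal, then $t^\pr$ is not $\pr$-active for the grandparent, so $\rho(t^\pr)>\rho_i$. If it is dual, then $\rho(t^\du)>\rho_j$ for the same reason. In both cases Lemma~\ref{geom}(a) gives $\rho(s)\ge\rho_i/2$. By \eqref{child}, the width $w$ of $B$ at time $s$ satisfies
\[
\omega(w)\ge\frac{\eps^2}{2M}\,\omega(\rho_i/2).
\]
Moreover $\eps\sigma<16R^3\rho_i$, so that $\omega(\rho_j)\le\omega(\eps\sigma)\le32R^3\omega(\rho_i/2)$. Inserting both inequalities into \eqref{site} gives \eqref{step2}.

\underline{Step 3.} \emph{The estimate \eqref{goal} holds.}

By Step~1, consecutive terminal primal blocks have distance exactly $1$ at time $t^\du$. Their hulls therefore cover all sites. Consider a primal walk that at time $t^\du$ is in the hull of the terminal primal block $B$, and let $B$ be thin at time $t'\in I$. By Lemma~\ref{inv}, the walk is in the hull of $B$ at time $t'$. At this time the primal children of $B$ are points with a spacing less than $1$. Hence $\mu_{B,t'}(z)\ge1/M$ for every site $z$ of the hull, and \eqref{invar} gives
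\[
P_{t',s}(z,x)\le M\mu_{B,s}(x).
\]
Together with \eqref{step2}, this bounds all entries of $P_{t^\du,s}$ by the right-hand side of \eqref{goal}. The rows of $P_{t,s}$ are convex combinations of rows of $P_{t^\du,s}$, which proves \eqref{goal}.

For $Q_{t,s}$ we exchange the types and reverse the direction of time. Thus $\omega$ is defined at time $t$, and $I$ begins at the last element of $Z_j^\pr$ before $t$. Lemmas~\ref{geom}, \ref{inv} and \ref{mass} hold for both types, and the three steps are unchanged.
\end{proof}

We now pass from entries to operator norms. Let $I_0=[0,R)$ and $I_j=[R^j,R^{j+1})$ for $1\le j<J$.

\begin{lemma}\label{norms}
For $t-s\in I_j$ we have
\[
\|P_{t,s}\|\le\big(R\Lambda\psi_j(s)\big)^{\frac12},\qquad
\|\Delta P_{t,s}\|\le2\Lambda R^{-j}\big(\psi_j(t)\psi_j(s)\big)^{\frac12}.
\]
\end{lemma}
\begin{proof}
The squared norm of a matrix is at most the product of its largest absolute row sum and its largest absolute column sum. The row sums of $P_{t,s}$ are $1$, and each column has at most $t-s+1\le R^{j+1}$ nonzero entries. Thus Theorem~\ref{decay} gives the first estimate.

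The operators $P_t$ and $Q_t^T$ replace a sequence by convex combinations of adjacent entries. In other words, they sample its piecewise linear interpolant at a nondecreasing sequence of points. They therefore preserve unimodality. Hence the columns of $P_{t,s}$ and the rows of $Q_{t,s}$ are unimodal. They are also nonnegative and finitely supported, so the total variation of each is twice its maximum. By \eqref{comm}, the absolute column sums of $\Delta P_{t,s}$ are the total variations of the columns of $P_{t,s}$, and its absolute row sums are the total variations of the rows of $Q_{t,s}$. Theorem~\ref{decay} now gives the second estimate.
\end{proof}

Let $\|\cdot\|_T$ denote the Euclidean norm in which the sum is restricted to the points $x\in\Z^d$ with $t(x)\le T$.

\begin{theorem}\label{stab}
There is a number $K$ with $1\le K\lesssim\ell^{14d+1}$ such that
\[
\|\nabla u\|_T\le K\|\cL u\|_T
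\]
for every $u$ that vanishes for $t(x)\le0$ and is finitely supported on each hyperplane $t(x)=\mathrm{const}$.
\end{theorem}
\begin{proof}
Let $f=\cL u$. We write $u_t$ and $f_t$ for the restrictions to the hyperplane $t(x)=t$, regarded as functions of $(x_1,\dots,x_m)\in\Z^m$. Let $\Delta_a$ be the difference in the variable $x_a$. By \eqref{defL}, the step from $u_{t-1}$ to $u_t$, with $t=m(k-1)+a$, applies $P_k^{(a)}$ in the variable $x_a$ and adds $f_t$. Each such operator has norm at most $\sqrt2$. Therefore
\[
u_{mk}=\sum_{l=1}^k\Big(\bigotimes_{b=1}^mP_{k,l}^{(b)}\Big)F_l,\qquad
\|F_l\|^2\lesssim\sum_{m(l-1)<t\le ml}\|f_t\|^2 .
\]
We consider only indices with $mk\le T$, so that $k-l<R^J$. For $k-l\in I_j$, Lemma~\ref{norms} and $\Psi_j=\prod_b\Psi_j^{C_b}$ give
\[
\Big\|\Delta_a\bigotimes_{b=1}^mP_{k,l}^{(b)}\Big\|\le2\Lambda(R\Lambda)^{\frac{d-2}2}R^{-j}\big(\Psi_j(k)\Psi_j(l)\big)^{\frac12}.
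\]
By Lemma~\ref{mean}, the sum of $\Psi_j$ over $R^{j+1}$ consecutive integers is at most $2R^{j+1}$. The Cauchy--Schwarz inequality thus yields
\begin{align*}
\sum_k\Big(\sum_{l:\,k-l\in I_j}\big(\Psi_j(k)\Psi_j(l)\big)^{\frac12}\|F_l\|\Big)^2
&\le2R^{j+1}\sum_k\Psi_j(k)\sum_{l:\,k-l\in I_j}\|F_l\|^2\\
&\le4R^{2j+2}\sum_l\|F_l\|^2 .
\end{align*}
Summing over $j$, we obtain
\begin{equation}\label{macro}
\Big(\sum_k\|\Delta_au_{mk}\|^2\Big)^{\frac12}\lesssim JR\Lambda(R\Lambda)^{\frac{d-2}2}\|f\|_T\lesssim\ell^{14d+1}\|f\|_T .
\end{equation}

It remains to treat the intermediate times and the direction $e_d$. For $t=m(k-1)+a$ and every $b$ we have
\[
\|u_t-u_{t-1}\|\le\|f_t\|+\|\Delta_au_{t-1}\|,\qquad
\|\Delta_bu_t\|\le\|\Delta_bu_{t-1}\|+2\|u_t-u_{t-1}\| .
\]
Applying these at most $m$ times extends \eqref{macro} to $\Delta_bu_t$ and $u_t-u_{t-1}$ for all $t\le T$. Each difference $u(x)-u(x-e_b)$, $1\le b\le d$, is the sum of at most one entry of $u_t-u_{t-1}$ and one entry of $\Delta_bu_{t-1}$. This completes the proof.
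\end{proof}

\section{A nearly optimal preconditioner}\label{sec4}
We now incorporate the boundary conditions. For $x\in\Omega$, let $r(x)\ge1$ be the $\ell^1$-distance from $x$ to $\Z^d\setminus\Omega$. Let $H$ be the smallest constant such that
\[
\|u/r\|^2\le H\|\nabla u\|^2\quad\text{for all }u\text{ supported in }\Omega .
\]
For the cube, the classical inequality $\sum_{i\ge1}u_i^2/i^2\le4\sum_{i\ge1}(u_i-u_{i-1})^2$, with $u_0=0$, gives $H\le8$. Define the matrix $S$ by
\begin{equation}\label{defS}
(Su)(x)=(\cL u)(x)+\frac{u(x)}{r(x)},\qquad x\in\Omega .
\end{equation}

\begin{theorem}\label{thmmain}
For every $\Omega\subset\{1,\dots,n\}^d$ there is an invertible $M$-matrix $L$ with the pattern \eqref{pattern} such that
\[
\kappa(L^{-1}AL^{-T})\lesssim(1+H)\,\ell^{56d+6}.
\]
In particular, $\kappa_*(n)\lesssim(\log n)^{56d+6}$ for $n\ge2$.
\end{theorem}
\begin{proof}
We show that all $u$ supported in $\Omega$ satisfy
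\begin{equation}\label{equiv}
\|Su\|\le(1+\sqrt H)\|\nabla u\|,\qquad\|\nabla u\|\lesssim K^2\ell\,\|Su\| .
\end{equation}
The first inequality follows from \eqref{upper}. For the second one, put $f=Su$ on $\Omega$ and $f=0$ elsewhere. Outside $\Omega$ we have $\cL u=-\cP u$, and this involves only values of $u$ at points with $r=1$. Thus Theorem~\ref{stab} gives
\begin{equation}\label{reduce}
\|\nabla u\|\lesssim K\big(\|f\|+\|u/r\|\big).
\end{equation}

On $\Omega$ we have $u=\frac r{r+1}(\cP u+f)$. Iterating this identity expresses $u(x)$ as a sum over backward paths $x=x^0,x^1,\dots,x^k$ in $\Omega$, with $k<T$. Since $r(x^i)\le r(x)+i$,
\[
\prod_{i=0}^k\frac{r(x^i)}{r(x^i)+1}\le\frac{r(x)}{r(x)+k+1}.
\]
The entries of $\cP$ are nonnegative, and therefore
\begin{equation}\label{dyadic}
\frac{|u|}r\le\sum_{k<T}\frac{\cP^k|f|}{k+2}\le\sum_{N}\frac2N\sum_{k<N}\cP^k|f|\quad\text{on }\Omega,
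\end{equation}
where $N$ runs through the powers $1,2,4,\dots$ up to $2T$.

Fix $N$. Let $f_i$ be the restriction of $|f|$ to the layer $iN<t(x)\le(i+1)N$, $i\ge0$, and put $v_i=\sum_{k\ge0}\cP^kf_i$. Then $\cL v_i=f_i$, and $v_i=0$ for $t(x)\le iN$. The function $\sum_{k<N}\cP^kf_i$ is supported in the layers $i$ and $i+1$, and lies between $0$ and $v_i$. In these layers, each value of $v_i$ is a sum of at most $2N$ differences in the direction $e_d$. Theorem~\ref{stab} gives
\[
\Big\|\sum_{k<N}\cP^kf_i\Big\|_T\le2N\|\nabla v_i\|_T\le2NK\|f_i\| .
\]
Each point belongs to at most two of the supports, so $\|\sum_{k<N}\cP^k|f|\|_T\lesssim NK\|f\|$. By \eqref{dyadic} we obtain $\|u/r\|\lesssim K\ell\|f\|$. Together with \eqref{reduce}, this proves \eqref{equiv}.

Thus $S^TS$ is a preconditioner for $A$ with condition number $\lesssim(1+H)K^4\ell^2$. To obtain the form $LL^T$, we use the reflection $\iota x=(n+1,\dots,n+1)-x$. Let $S$ be the matrix \eqref{defS} for the set $\iota\Omega$, which has the same constant $H$, and put $L(x,z)=S(\iota z,\iota x)$. Then $L$ has the pattern \eqref{pattern}, a positive diagonal and nonpositive off-diagonal entries. Moreover, $\|L^Tu\|=\|S(u\circ\iota)\|$ and $\|\nabla u\|=\|\nabla(u\circ\iota)\|$. The result follows from $K\lesssim\ell^{14d+1}$.
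\end{proof}

\begin{remark}
For $d=2$, every $\Omega$ satisfies $H\lesssim\ell^2$. Indeed, the points with $2^i\le r<2^{i+1}$ can be covered by squares of side $\mathcal O(2^i)$, with bounded overlap, each of which contains a zero of $u$. On such a square the discrete Sobolev inequality gives $\|u\|^2\lesssim(i+1)4^i\|\nabla u\|^2$, and we sum over $i$. Hence the condition number is polylogarithmic for arbitrary planar grid domains. In any dimension, the same factor can be used for a diffusion coefficient with values in $[\alpha_{\min},\alpha_{\max}]$, at the cost of the factor $\alpha_{\max}/\alpha_{\min}$.
\end{remark}

\begin{remark}
The factor has at most three nonzero entries per column, so one application costs no more than for the incomplete Cholesky factor. The weights can be tabulated directly from their definition. Only $\mathcal O(1)$ roots are relevant, each contains $(2M-1)^G=n^{1+o(1)}$ trajectories, and these have the period $R^J=n^{1+o(1)}$. This requires $n^{2+o(1)}$ arithmetic operations.
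\end{remark}

\begin{remark}
The factors in \cite{MV,DKR,Gus} have, for this matrix, the special form $(D+A_-)D^{-1/2}$, where $D$ is diagonal and $A_-$ is the strictly lower part of $A$. Our factor is not of this form, and Theorem~\ref{thmmain} makes no statement about this smaller class. We have not tried to optimize the exponent $56d+6$.
\end{remark}

\section{A lower bound for local factors}\label{sec5}
We finally show that a logarithmic loss cannot be avoided. The factor need not be triangular in this section, so all orderings are covered. The constants may now also depend on the stencil radius $q$.

\begin{theorem}\label{thmlower}
Let $\Omega=\{1,\dots,n\}^d$, $d\ge2$, and fix $q\ge1$. Let $L$ be a real invertible matrix with $L(x,z)=0$ for $|x-z|_1>q$. Then, for all $n\ge n_0(d,q)$,
\[
\kappa(L^{-1}AL^{-T})\gtrsim\frac{\log n}{\log\log n}.
\]
\end{theorem}
\begin{proof}
Denote the condition number by $\kappa$. We may assume that $\kappa\le\log n$. Let $S$ be the multiple of $L^T$ for which
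\begin{equation}\label{normal}
\kappa^{-1}\|\nabla u\|^2\le\|Su\|^2\le\|\nabla u\|^2 .
\end{equation}
This also holds for complex $u$, and it implies $|S(x,z)|\le\sqrt{2d}$. Sums and maxima over $z$ below are taken over $|z-x|_1\le q$. We construct a multivalued function that nearly solves $Su=0$, and test \eqref{normal} with oscillating functions of it.

\underline{Step 1.} \emph{A cube with small row sums.}

Let $b(x)=\sum_zS(x,z)$. Apply \eqref{normal} to a cutoff function that equals $1$ at distance at least $n/8$ from the boundary. This shows that $\sum b^2\lesssim n^{d-2}$ over the central cube of side $n/2$. Put $N=\lfloor n^{1/(d+3)}\rfloor$. The central cube contains $\gtrsim(n/N)^d$ disjoint cubes with $12N+1$ points per side. One of them, $Q$, satisfies
\begin{equation}\label{rows}
\sum_{x\in Q}b(x)^2\lesssim N^dn^{-2}.
\end{equation}
We move the origin to the center of $Q$ and define
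\begin{align*}
U&=\{x\in Q:\ \max\{|x_1|,|x_2|\}\ge N\},\\
U'&=\{x:\ |x|_\infty\le5N,\ \max\{|x_1|,|x_2|\}\ge2N\}.
\end{align*}
The function $\chi=\max\{0,1-\dist_\infty(\cdot,U')/N\}$ is supported in $U$.

\underline{Step 2.} \emph{A multivalued approximate solution.}

Let $\theta(x)$ be the polar angle of $(x_1,x_2)$. For $x\in U$, let $\theta(x,z)=\mathcal O(1/N)$ be the representative of $\theta(z)-\theta(x)$ modulo $2\pi$ of smallest modulus. Put $f(x)=\sum_zS(x,z)\theta(x,z)$ on $U$ and $f=0$ elsewhere, and let $\varphi=S^{-1}f$. By \eqref{normal},
\[
\|\nabla\varphi\|^2\lesssim\kappa N^{d-2},\qquad\max\varphi^2\le n\|\nabla\varphi\|^2 .
\]
For $x\in U$ define $g(x,z)=\theta(x,z)-\varphi(z)+\varphi(x)$ and $W(x)=\max_z|g(x,z)|$. Then
\begin{equation}\label{solution}
\sum_zS(x,z)g(x,z)=b(x)\varphi(x),\qquad\sum_{x\in U}W(x)^2\lesssim\kappa N^{d-2}.
\end{equation}
We introduce the nonincreasing function
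\[
\nu(\lambda)=N^{2-d}\sum_{x\in U:\ W(x)\le1/\lambda}\chi(x)^2W(x)^2 .
\]
The set $U'$ contains $\gtrsim N^{d-1}$ disjoint lattice loops around the axis $x_1=x_2=0$. Along each of them, $g$ sums to $2\pi$. Hence $\sum\chi^2W\gtrsim N^{d-1}$. The points with $W>1/\lambda$ contribute at most $\lambda\sum W^2\lesssim\lambda\kappa N^{d-2}$ to this sum. Applying the Cauchy--Schwarz inequality to the other points, we find a constant $c_0\in(0,1]$ such that
\begin{equation}\label{nu}
1\lesssim\nu(\lambda)\lesssim\kappa\qquad\text{for }1\le\lambda\le c_0N/\kappa .
\end{equation}

\underline{Step 3.} \emph{Oscillating test functions.}

For an integer $\lambda\in[1,N]$ put $v=\chi e^{\mathrm i\lambda(\theta-\varphi)}$. This function is single-valued, and
\[
v(z)-v(x)=v(x)\big(e^{\mathrm i\lambda g(x,z)}-1\big)+\mathcal O\big(|\chi(z)-\chi(x)|\big),
\]
where the first term is omitted outside $U$. The squares of the error terms sum to $\mathcal O(N^{d-2})$. It follows that
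\[
\lambda^2N^{d-2}\nu(\lambda)\lesssim\|\nabla v\|^2+N^{d-2}.
\]
On the other hand, \eqref{solution} and Taylor's formula give
\[
\Big|\sum_zS(x,z)\big(e^{\mathrm i\lambda g(x,z)}-1\big)\Big|\lesssim\lambda|b(x)\varphi(x)|+\min\{\lambda W(x),1\}^2 .
\]
By \eqref{rows} and the choice of $N$,
\[
\sum_Qb^2(1+\lambda^2\varphi^2)\lesssim\kappa N^{2d}/n\lesssim N^{d-2}.
\]
Since $(Sv)(x)=b(x)v(x)+\sum_zS(x,z)(v(z)-v(x))$, we obtain $\|Sv\|^2\lesssim N^{d-2}+\sum\chi^2\min\{\lambda W,1\}^4$. Now \eqref{normal} yields
\begin{equation}\label{onescale}
\nu(\lambda)\lesssim\kappa\Big(\lambda^{-2}+N^{2-d}\sum_{x\in U}\chi^2W^2\min\{(\lambda W)^2,(\lambda W)^{-2}\}\Big).
\end{equation}

\underline{Step 4.} \emph{Summation over scales.}

Let $k_0=\lceil\log_2\kappa\rceil$, and let $k,k_1\ge0$ be integers with $2^{k+k_0+k_1}\le c_0N/\kappa$. We sum \eqref{onescale} over $\lambda=2^i$, $k+k_0\le i\le k+k_0+k_1$. At each point the sum of the minima is $\mathcal O(1)$. If $W>2^{-k}$, it is $\mathcal O(4^{-k_0})$. Using \eqref{solution}, \eqref{nu} and the monotonicity of $\nu$, we get
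\[
(k_1+1)\,\nu(2^{k+k_0+k_1})\lesssim\kappa\big(1+\nu(2^k)+4^{-k_0}\kappa\big)\lesssim\kappa\,\nu(2^k).
\]
Hence there is a $k_1\lesssim\kappa$, independent of $k$, for which $\nu(2^{k+k_0+k_1})\le\frac12\nu(2^k)$. By \eqref{nu}, this halving can be repeated at most $\mathcal O(\log(2\kappa))$ times in the range $1\le\lambda\le c_0N/\kappa$. Therefore
\[
\log(c_0N/\kappa)\lesssim\kappa\log(2\kappa).
\]
Since $\kappa\le\log n$, the left-hand side is $\gtrsim\log n$, and the result follows.
\end{proof}

Theorems~\ref{thmmain} and \ref{thmlower} together prove \eqref{main}.

\begin{remark}
The estimate \eqref{main} shows that $\log\kappa_*(n)$ is of the exact order $\log\log n$. The precise power of the logarithm remains open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Arr} R.~Arratia, \emph{Coalescing Brownian motions on the line}, PhD thesis, University of Wisconsin, Madison, 1979.
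\bibitem{Benzi} M.~Benzi, \emph{Preconditioning techniques for large linear systems: a survey}, J. Comput. Phys., 182 (2002), pp.~418--477.
\bibitem{DKR} T.~Dupont, R.~P.~Kendall, and H.~H.~Rachford, \emph{An approximate factorization procedure for solving self-adjoint elliptic difference equations}, SIAM J. Numer. Anal., 5 (1968), pp.~559--573.
\bibitem{GR} A.~Greenbaum and G.~H.~Rodrigue, \emph{Optimal preconditioners of a given sparsity pattern}, BIT, 29 (1989), pp.~610--634.
\bibitem{Gus} I.~Gustafsson, \emph{A class of first order factorization methods}, BIT, 18 (1978), pp.~142--156.
\bibitem{HOS} P.~H\"ausner, O.~\"Oktem, and J.~Sj\"olund, \emph{Neural incomplete factorization: learning preconditioners for the conjugate gradient method}, arXiv:2305.16368.
\bibitem{Kar} S.~Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.
\bibitem{LPS} Y.~T.~Lee, R.~Peng, and D.~A.~Spielman, \emph{Sparsified Cholesky solvers for SDD linear systems}, arXiv:1506.08204.
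\bibitem{MV} J.~A.~Meijerink and H.~A.~van der Vorst, \emph{An iterative solution method for linear systems of which the coefficient matrix is a symmetric $M$-matrix}, Math. Comp., 31 (1977), pp.~148--162.
\bibitem{NO} Y.~Notay and Z.~Ould Amar, \emph{A nearly optimal preconditioning based on recursive red-black orderings}, Numer. Linear Algebra Appl., 4 (1997), pp.~369--391.
\bibitem{SSS} E.~Schertzer, R.~Sun, and J.~M.~Swart, \emph{Stochastic flows in the Brownian web and net}, Mem. Amer. Math. Soc., 227 (2014).
\bibitem{TMO} V.~Trifonov, E.~Muravleva, and I.~Oseledets, \emph{Message-passing GNNs fail to approximate sparse triangular factorizations}, Trans. Mach. Learn. Res. (2026), arXiv:2502.01397.
\bibitem{Ys} H.~Yserentant, \emph{On the multi-level splitting of finite element spaces}, Numer. Math., 49 (1986), pp.~379--412.
\end{thebibliography}

\end{document}
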